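\documentclass{amsart}
\usepackage{mathtools, amssymb}
\usepackage[paper=a4paper, margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Km}{\mathcal{K}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\St}{\mathrm{St}}
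\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\s}{\mathrm{sign}}

\begin{document}

\title{Graded virtual polytopes and manifolds with torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S12, 57S15, 52A39, 55P62}
\keywords{Torus manifold, virtual polytope, mixed volume, BKK Theorem, cohomology ring}

\begin{abstract}
In this paper we introduce graded virtual polytopes on the orbit space of a torus action and define their mixed volumes. We use them to prove a topological BKK Theorem and a Pukhlikov--Khovanskii type description of the whole real cohomology ring for every closed oriented manifold with a smooth torus action. No condition is imposed on the dimension, the stabilizers or the orbit space. For locally standard actions whose free orbits form a trivial bundle we also compute the integral cohomology ring. For this class of manifolds the description by mixed volumes holds over a field exactly when its characteristic is not~$2$.
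\end{abstract}

\maketitle

\section{Introduction}

Pukhlikov and Khovanskii~\cite{PK} showed that one polynomial, the volume on the space of virtual polytopes, determines the cohomology ring of a smooth projective toric variety. Two facts are behind this: intersection numbers of divisors are mixed volumes (the BKK Theorem), and divisors generate the ring. The first fact was carried over to torus manifolds by means of multi-polytopes~\cite{HM,AM}. Khovanskii, Limonchenko and Monin~\cite{KLM} introduced generalized virtual polytopes and proved the BKK Theorem and the isomorphism
\begin{equation}\label{eq:PK}
H^*(X;\R)\simeq \Diff(\Pm)/\Ann(\Vol)
\end{equation}
for generalized quasitoric manifolds $X$. There are versions for quasitoric bundles~\cite{KLM2} and for the K-theory of toric and flag varieties~\cite{MS}.

As observed in~\cite{AM,KLM}, for a general torus manifold the right-hand side of~\eqref{eq:PK} is only a subquotient of the cohomology ring. The ring itself has been computed under restrictions on the orbit space. Masuda and Panov~\cite{MP} treated the case of acyclic faces. When the proper faces are acyclic and the free orbits form a trivial bundle, the groups and a part of the product were found in~\cite{AMPZ,Ay}. Connected sums of polytopes were studied in~\cite{SS}. Franz~\cite{Fr} determined the cohomology rings of partial quotients of moment-angle complexes, and Solomadin~\cite{So} described the rational cohomology groups of homotopy colimits of diagrams of tori. For circle actions, Roig and Saralegi-Aranguren~\cite{RS} built a model of the manifold as a module over the forms on the orbit space. For an arbitrary locally standard action the \emph{equivariant} cohomology ring is known~\cite{Yu,XZ,Wei}; we know of no earlier description of the ordinary one.

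The aim of this paper is to enlarge the space $\Pm$ so that the BKK Theorem and~\eqref{eq:PK} become true for all torus actions.

\medskip
{\bf Graded virtual polytopes and their volumes.} Let a compact torus $T$ of rank $n$ act effectively and smoothly on a closed connected oriented manifold $X$, and let $Q=X/T$. In Section~2 we attach finitely many data to the action: a triangulation $L$ of $Q$, a subspace $V_\sigma$ of $V=\mathrm{Lie}(T)^*$ for each simplex $\sigma$, and a Chern cocycle $c$.

A generalized virtual polytope is given by a map $f\colon Q\to V$ sending each simplex $\sigma$ to a translate of $V_\sigma$. Its edge vectors form a $1$-cocycle. In Section~3 we consider, more generally, $q$-cocycles whose value on $\sigma$ lies in $\Lambda^pV_\sigma$, and call them \emph{virtual polytopes of type $(p,q)$}. Their mixed volumes are sums of determinants over the maximal simplices. To take $c$ into account we pass from cochains to polynomial forms of bounded degree. The outcome is a finite-dimensional graded space $\Pm$ of \emph{graded virtual polytopes}, with mixed volumes $\MV$ and a volume polynomial $\Vol$. All three are defined in terms of $L$, the spaces $V_\sigma$ and $c$ alone.

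\medskip
{\bf Cohomology rings of manifolds with torus actions.} Our main result is proved in Section~4 (Theorems~\ref{thm:BKK} and~\ref{thm:PK}).

\smallskip
\emph{For every $X$ as above there is a surjective linear map $\rho\colon\Pm\to H^{>0}(X;\R)$ such that
\[
\langle \rho(\omega_1)\cdots\rho(\omega_k),[X]\rangle=\MV(\omega_1,\ldots,\omega_k)\quad\text{for all }\omega_1,\ldots,\omega_k\in\Pm,
\]
and $\rho$ induces an isomorphism of graded rings $\Diff(\Pm)/\Ann(\Vol)\simeq H^*(X;\R)$.}
\smallskip

The action need not be locally standard or have fixed points, and $\dim X$ need not equal $2n$. The proof also gives the real homotopy type of $X$ (Theorem~\ref{thm:model}).

In Section~5 we turn to other coefficients for \emph{split} manifolds, that is, locally standard ones whose free orbits form a trivial bundle. The faces of $Q$ may have any topology; all orientable toric origami manifolds are examples. We prove the following (Theorem~\ref{thm:split} and Corollary~\ref{cor:split}).

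\smallskip
\emph{The cohomology ring of a split manifold, with coefficients in any commutative ring, is given by an explicit complex of finite type. Over a field of characteristic other than $2$ it is determined by the mixed volumes of virtual polytopes of types $(p,q)$. In characteristic $2$ the latter statement is false.}
\smallskip

When $Q$ is the cone over a simplicial complex, the computation of the ring, including the role of the prime $2$, is due to Franz~\cite{Fr}; our proof is different from his. For actions that are not split we treat real coefficients only.

Several of our tools are borrowed. The groups of classes of type $(p,q)$ form the second page of the Leray spectral sequence of the orbit map, used in~\cite{Yo}, and they are analogues of tropical cohomology~\cite{IKMZ}. The Chern cocycle is modelled on the invariant of Haefliger and Salem~\cite{HS}. The connection in Section~4 is in the style of Dupont~\cite{Du}. In Section~5 we extend a splitting in degree one multiplicatively, as in~\cite{DI}, and separate degrees by an endomorphism of the torus, as in~\cite{To}.

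\section{Orbit spaces of torus actions}

Write $T=\mathfrak t/N$, and let $M\subset V=\mathfrak t^*$ be the lattice dual to $N$. Let $X$ be as in the introduction, with $\dim X>0$. We denote by $\pi\colon X\to Q$ the orbit map and put $r=\dim X-n$. Tensor products obey the Koszul sign rule. We fix a basis $\xi_1,\ldots,\xi_n$ of $M$ and define $\det\colon\Lambda^nV\to\R$ by $\det(\xi_n\wedge\cdots\wedge\xi_1)=1$.

\subsection{Triangulation and orientation}
By Illman's theorem~\cite{Il}, $Q$ has a finite triangulation $L$ such that the stabilizer is constant over each open simplex. We fix $L$ and a total order on its vertices. For a simplex $\sigma$, let $V_\sigma\subset V$ be the annihilator of the Lie algebra of that stabilizer. Stabilizers can only decrease near a point, so $V_\sigma\subset V_\tau$ for $\sigma\le\tau$. Let $b_\sigma$ be the barycenter of $\sigma$, let $\St\,\sigma$ be its open star, and put $U_\sigma=\pi^{-1}(\St\,\sigma)$.

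The free orbits form an open dense subset of $Q$, which is a smooth $r$-manifold. Hence every maximal simplex has dimension $r$, and its interior lies in this subset. We orient this manifold by requiring that
\begin{equation}\label{eq:or}
\int_X\pi^*\beta\wedge\vartheta(\xi_n)\wedge\cdots\wedge\vartheta(\xi_1)=\int\beta
\end{equation}
for every compactly supported $r$-form $\beta$ on it and every connection $\vartheta$. For an $r$-simplex $\sigma$, the number $\s(\sigma)=\pm1$ compares this orientation with the order of the vertices.

\begin{lemma}\label{lem:star}
Let $O\subset\St\,\sigma$ be open and starshaped with respect to $b_\sigma$. Then restriction to the orbit over $b_\sigma$ is an isomorphism $H^*(\pi^{-1}O;\R)\simeq\Lambda V_\sigma$.
\end{lemma}

\begin{proof}
Since $\pi$ is proper, the stalk of $R^p\pi_*\R$ at an interior point of a simplex $\tau$ is the cohomology $\Lambda^pV_\tau$ of the orbit. Pulling back along the maps $T\to X$, $t\mapsto tx$, embeds this sheaf into the constant sheaf $H^p(T)=\Lambda^pV$. So it is constant on open simplices. Filtering $O$ by skeleta, we see that its cohomology on $O$ is assembled from the groups $H^*(O\cap\tau,O\cap\partial\tau)\otimes\Lambda^pV_\tau$ with $\tau\ge\sigma$. For $\tau>\sigma$ both sets are starshaped with respect to $b_\sigma$, and the group vanishes. For $\tau=\sigma$ we get $\Lambda^pV_\sigma$ in degree $0$. It remains to apply the Leray spectral sequence.
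\end{proof}

\subsection{The Chern cocycle}
By Lemma~\ref{lem:star} and averaging, we can choose closed invariant $1$-forms $\theta^\tau(\xi)$ on $U_\tau$, linear in $\xi\in V_\tau$, which restrict to $\xi$ on every orbit. For $\tau<\mu$ and $\xi\in V_\tau$ the same lemma gives
\[
\theta^\mu(\xi)-\theta^\tau(\xi)=dg^{\tau\mu}(\xi)\quad\text{on }U_\mu .
\]
The functions $g^{\tau\mu}(\xi)$ are invariant, and we choose them linear in $\xi$. For $\tau<\mu<\nu$ the function $g^{\mu\nu}(\xi)-g^{\tau\nu}(\xi)+g^{\tau\mu}(\xi)$ is constant on the connected set $U_\nu$.

\begin{definition}
We denote this constant by $c^{\tau\mu\nu}(\xi)$. The collection $c$ of the functionals $c^{\tau\mu\nu}\in V_\tau^*$ is the \emph{Chern cocycle} of the action.
\end{definition}

For a free action, $c$ is a \v Cech representative of the real Chern class. In general, other choices of $\theta$ and $g$ change $c$ by a coboundary.

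\subsection{Diagrams and Whitney forms}
For a complex $Z$ of convex polytopes, let $A(Z)$ be the algebra of real piecewise polynomial differential forms on $Z$~\cite{Su}. The \emph{Whitney form} of a simplex $(v_0,\ldots,v_k)$ is written in barycentric coordinates as
\[
w_{v_0\ldots v_k}=k!\sum_j(-1)^ju_{v_j}\,du_{v_0}\wedge\cdots\widehat{du_{v_j}}\cdots\wedge du_{v_k}.
\]

A \emph{diagram over $L$} is a family of cochain complexes $E_\sigma$ with compatible maps $E_\sigma\to E_\tau$ for $\sigma\le\tau$. Let $C^*(L;E)$ be the total complex of simplicial cochains whose value on $\sigma$ lies in $E_\sigma$. For a diagram of differential graded algebras it carries the product
\begin{equation}\label{eq:cup}
(a\cup b)(v_0,\ldots,v_{q+q'})=(-1)^{pq'}a(v_0,\ldots,v_q)\,b(v_q,\ldots,v_{q+q'}),
\end{equation}
where $a$ is a $q$-cochain with values of degree $p$ and $b$ is a $q'$-cochain. For real complexes, let $\Tot E$ consist of the families $\omega_\sigma\in A(\sigma)\otimes E_\sigma$ such that $\omega_\sigma$ and $\omega_\tau$ have the same image in $A(\sigma)\otimes E_\tau$ whenever $\sigma\le\tau$.

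We will use two standard facts~\cite{Du,Su}, both proved by filtering by skeleta. Whitney forms define a natural quasi-isomorphism $C^*(L;E)\to\Tot E$. A termwise quasi-isomorphism of diagrams induces quasi-isomorphisms on $C^*(L;-)$ and on $\Tot$.

\section{Graded virtual polytopes: definitions and first properties}

\subsection{Virtual polytopes of type $(p,q)$}
We start with the notion that suffices when the Chern cocycle vanishes.

\begin{definition}\label{def:pq}
A \emph{virtual polytope of type $(p,q)$} is a simplicial $q$-cocycle $a$ on $L$ such that $a(\sigma)\in\Lambda^pV_\sigma$ for all $\sigma$. Its degree is $p+q$. If the types of $a_1,\ldots,a_k$ add up to $(n,r)$, their (normalized) \emph{mixed volume} is
\begin{equation}\label{eq:MV}
\MV(a_1,\ldots,a_k)=\sum_{\dim\sigma=r}\s(\sigma)\,\det\bigl((a_1\cup\cdots\cup a_k)(\sigma)\bigr).
\end{equation}
Otherwise it is zero.
\end{definition}

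\begin{example}\label{ex:ord}
Let $f\colon Q\to V$ be affine on simplices and send each $\sigma$ to a translate of $V_\sigma$. Then the cocycle of edge vectors $\delta f$ has type $(1,1)$. Suppose that $r=n$. The term of~\eqref{eq:MV} corresponding to $\sigma$ in $\MV(\delta f,\ldots,\delta f)$ is $n!$ times the oriented volume of $f(\sigma)$.

If moreover the action is locally standard, with facets $Q_i$ and characteristic vectors $\lambda_i\in N$, the condition on $f$ says that $f(Q_i)$ lies in a hyperplane $\langle\cdot,\lambda_i\rangle=h_i$. For a generalized quasitoric manifold, $f|_{\partial Q}$ is thus a generalized virtual polytope in the sense of~\cite{KLM}. We obtain
\[
\MV(\delta f,\ldots,\delta f)=n!\sum_UW(U,f)\,\mathrm{vol}(U),
\]
where $U$ runs over the bounded regions of the arrangement and $W(U,f)$ is the winding number.
\end{example}

\subsection{The general definition}
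The \emph{dual block} $\Gamma_\sigma$ is the subcomplex of the barycentric subdivision of $L$ spanned by the points $b_\tau$ with $\tau\ge\sigma$. It is a cone with apex $b_\sigma$. Every $u\in Q$ is a convex combination of the barycenters along a chain of simplices. Cutting this chain at total weight $1/2$, we write $u$ in exactly one way as $(u'+u'')/2$ with $u'\in\sigma$ and $u''\in\Gamma_\sigma$ for some $\sigma$. Thus $Q$ is the union of the \emph{handles} $\sigma\times\Gamma_\sigma$, glued along the sets $\sigma\times\Gamma_\tau$ with $\sigma\le\tau$. By a \emph{cell} we mean the product of $\sigma$ with a simplex of $\Gamma_\sigma$. The cells subdivide $L$, so those of dimension $r$ are oriented.

For $\xi\in V_\sigma$, the numbers $c^{\tau\mu\nu}(\xi)$ form a $2$-cocycle on $\Gamma_\sigma$. Hence its Whitney form
\[
\kappa_\sigma(\xi)=\sum_{\sigma\le\tau<\mu<\nu}c^{\tau\mu\nu}(\xi)\,w_{\tau\mu\nu}\in A^2(\Gamma_\sigma)
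\]
is closed. Consider the commutative differential graded algebra
\[
E_\sigma=A(\Gamma_\sigma)\otimes\Lambda V_\sigma,\qquad \deg\xi=1,\quad d\xi=\kappa_\sigma(\xi)\quad(\xi\in V_\sigma).
\]
Since $\kappa_\sigma(\xi)$ restricts to $\kappa_\tau(\xi)$ for $\sigma\le\tau$, these algebras form a diagram. We put $\Am=\Tot E$.

In other words, an element of $\Am$ is a $\Lambda V$-valued form on $Q$ which is polynomial on each cell and takes values in $\Lambda V_\sigma$ on the handle $\sigma\times\Gamma_\sigma$. An element $\omega$ of degree $n+r$ is an $r$-form with values in $\Lambda^nV$, so $\int_Q\det\omega$ is defined as a sum over the $r$-cells. In other degrees we set this integral to be zero.

\begin{definition}\label{def:graded}
A \emph{graded virtual polytope} is a closed element of $\Am^{>0}$ whose coefficients have degree at most $2n+1$ on each cell. These elements form a finite-dimensional graded space $\Pm$. The \emph{mixed volume} and the \emph{volume polynomial} are
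\[
\MV(\omega_1,\ldots,\omega_k)=\int_Q\det(\omega_1\cdots\omega_k),\qquad
\Vol(t)=\int_Q\det\exp(t_1\eta_1+\cdots+t_s\eta_s).
\]
Here $\eta_1,\ldots,\eta_s$ is a homogeneous basis of $\Pm$, and the variable $t_j$ has the parity of $\eta_j$.
\end{definition}

If $c=0$, the Whitney form of a virtual polytope of type $(p,q)\ne(0,0)$, placed on the first factors of the handles, is a graded virtual polytope.

\begin{proposition}\label{prop:finite}
The map $\Pm\to H^{>0}(\Am)$ is surjective.
\end{proposition}

\begin{proof}
Define the weight of a monomial form as the degree of its coefficient plus its degree as a form. Let $A_k(\Gamma_\sigma)$ be the complex of forms of weight at most $k$ on each simplex. The radial homotopy operator of the cone $\Gamma_\sigma$ does not increase weights. Therefore, for $k\ge0$, the cohomology of $A_k(\Gamma_\sigma)$, like that of $A(\Gamma_\sigma)$, consists of the constants.

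On each simplex the cocycle $c(\xi)$ is a coboundary. So $\kappa_\sigma(\xi)$ is a linear combination of the forms $dw_{\tau\mu}$ there, and has weight at most $2$. It follows that
\[
E'_\sigma=\bigoplus_pA_{2(n-p)}(\Gamma_\sigma)\otimes\Lambda^pV_\sigma
\]
is a subdiagram of $E$. Filtering by $p$ shows that $E'_\sigma\subset E_\sigma$ is a quasi-isomorphism. Hence the Whitney map $C^*(L;E')\to\Am$ is a quasi-isomorphism. The coefficients of the forms in its image have degree at most $2n+1$.
\end{proof}

\section{Cohomology of manifolds with torus actions}

We obtain the description of $H^*(X;\R)$ in three steps:
\begin{itemize}
\item[(i)] we construct a connection on $X$, defined in the directions allowed by the stabilizers, whose curvature is $\kappa$;
\item[(ii)] we use it to build a quasi-isomorphism $\Phi$ from $\Am$ to the de Rham algebra $\Omega(X)$;
\item[(iii)] we show that $\Phi$ turns mixed volumes into intersection numbers, and apply Poincar\'e duality.
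\end{itemize}

\subsection{A connection with polynomial curvature}
Let $u_v$ be the barycentric coordinates of $u\in Q$, and put $\varepsilon=(r+2)^{-2}$. For a vertex $v$ and a simplex $\tau$, consider the open sets
\[
O_v=\{u: u_v>\max_{v'}u_{v'}-\varepsilon\},\qquad
G_\tau=\{u:\min_{v\in\tau}u_v>\max_{v\notin\tau}u_v+\varepsilon\},
\]
where an empty maximum is $0$.

\begin{lemma}\label{lem:cover}
\begin{itemize}
\item[(a)] The sets $O_v$ form a covering of $Q$ with nerve $L$. The set $O_\sigma=\bigcap_{v\in\sigma}O_v$ lies in $\St\,\sigma$ and is starshaped with respect to $b_\sigma$.
\item[(b)] The sets $G_\tau\subset\St\,\tau$ cover $Q$. The simplices $\tau$ for which $G_\tau$ contains a given point form a chain.
\item[(c)] If $O_\sigma$ meets $G_\tau$, then $\sigma\le\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The largest coordinate of a point is at least $1/(r+1)$, so $u_v>0$ on $O_v$. For $v\in\sigma$, the function $u_v-\max u_{v'}$ is concave on each simplex and vanishes at $b_\sigma$. This gives (a).

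List the nonzero coordinates of $u$ in decreasing order and append $0$. There are at most $r+1$ consecutive differences, and their sum is at least $1/(r+1)$. So one of them exceeds $\varepsilon$. The simplices $\tau$ with $u\in G_\tau$ are the initial segments of this list that end at such a gap, which gives (b).

Finally, if $u\in G_\tau$ and $v\notin\tau$, then $u_v<\max u_{v'}-\varepsilon$. This gives (c).
\end{proof}

Put $Y_\sigma=\pi^{-1}O_\sigma$. Choose smooth invariant partitions of unity $\{\phi_v\}$ and $\{\psi_\tau\}$ on $X$ with closed supports in $Y_v$ and $\pi^{-1}G_\tau$, respectively. By Lemma~\ref{lem:cover}, the map $\psi=\sum\psi_\tau b_\tau$ sends $Y_\sigma$ to $\Gamma_\sigma$. Locally it is a smooth map to a single simplex. So it induces a homomorphism $\psi^*\colon A(\Gamma_\sigma)\to\Omega(Y_\sigma)$. For $\xi\in V_\sigma$ we define a $1$-form on $Y_\sigma$ by
\[
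\Theta(\xi)=\sum_{\sigma\le\tau}\psi_\tau\,\theta^\tau(\xi)+\sum_{\sigma\le\tau<\mu}g^{\tau\mu}(\xi)\,(\psi_\tau\,d\psi_\mu-\psi_\mu\,d\psi_\tau).
\]
Each term extends smoothly by zero. If $\sigma\le\sigma'$, this form restricts to the corresponding form on $Y_{\sigma'}$.

\begin{lemma}\label{lem:conn}
The form $\Theta(\xi)$ is invariant and restricts to $\xi$ on each orbit. Moreover, $d\Theta(\xi)=\psi^*\kappa_\sigma(\xi)$.
\end{lemma}

\begin{proof}
The first claim holds because the functions $\psi_\tau$ and $g^{\tau\mu}$ are invariant. For the second, we work near a point, where the indices that occur form a chain, and we omit $\xi$. We have
\[
d\Theta=\sum_\tau d\psi_\tau\wedge\theta^\tau+\sum_{\tau<\mu}(\theta^\mu-\theta^\tau)\wedge\psi^*w_{\tau\mu}+\sum_{\tau<\mu}g^{\tau\mu}\,\psi^*dw_{\tau\mu}.
\]
Since $\sum_\tau\psi^*w_{\tau\mu}=d\psi_\mu$, the second sum equals $\sum_\mu\theta^\mu\wedge d\psi_\mu$ and cancels the first. Since $dw_{\tau\mu}=\sum_\nu w_{\nu\tau\mu}$, the third sum equals
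\[
\sum_{\tau<\mu<\nu}(g^{\mu\nu}-g^{\tau\nu}+g^{\tau\mu})\,\psi^*w_{\tau\mu\nu}=\psi^*\kappa_\sigma.\qedhere
\]
\end{proof}

\subsection{A model for the de Rham algebra}
By Lemma~\ref{lem:conn}, the map $\psi^*$ and the assignment $\xi\mapsto\Theta(\xi)$ define morphisms of differential graded algebras $\Phi_\sigma\colon E_\sigma\to\Omega(Y_\sigma)$. They form a morphism of diagrams.

For $x\in X$, the vertices $v$ with $x\in\operatorname{supp}\phi_v$ span a simplex $\sigma(x)$, and $x\in Y_{\sigma(x)}$. Given a family in $\Tot\,\Omega(Y_\bullet)$, take near $x$ its component indexed by $\sigma(x)$, and substitute the functions $\phi_v$ for the barycentric coordinates. The resulting local forms agree, because $\sigma(x')\le\sigma(x)$ for $x'$ close to $x$. This defines a morphism of differential graded algebras $\phi^*\colon\Tot\,\Omega(Y_\bullet)\to\Omega(X)$. We set
\[
\Phi=\phi^*\circ\Tot(\Phi_\bullet)\colon\Am\to\Omega(X).
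\]

\begin{theorem}\label{thm:model}
The morphism $\Phi$ is a quasi-isomorphism. In particular, $L$, the spaces $V_\sigma$ and $c$ determine the real homotopy type of $X$.
\end{theorem}

\begin{proof}
As $\Gamma_\sigma$ is a cone, there is a linear map $\alpha\colon V_\sigma\to A^1(\Gamma_\sigma)$ with $d\alpha=\kappa_\sigma$. The elements $\xi-\alpha(\xi)$ are closed, and $E_\sigma$ is the tensor product of $A(\Gamma_\sigma)$ with the exterior algebra they generate. So this exterior algebra is $H^*(E_\sigma)$. The form $\Theta(\xi)-\psi^*\alpha(\xi)$ restricts to $\xi$ on the orbit over $b_\sigma$. By Lemmas~\ref{lem:star} and~\ref{lem:cover}(a), $\Phi_\sigma$ is a quasi-isomorphism. Hence so is $\Tot(\Phi_\bullet)$.

The restriction map $\Omega(X)\to\Tot\,\Omega(Y_\bullet)$ is the composition of the Mayer--Vietoris map of the covering $\{Y_v\}$ with the Whitney map. It is therefore a quasi-isomorphism. Since $\phi^*$ is its left inverse, $\phi^*$ is a quasi-isomorphism as well.
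\end{proof}

\subsection{The BKK Theorem for arbitrary actions}
For $\omega\in\Pm$, let $\rho(\omega)$ be the cohomology class of $\Phi(\omega)$.

\begin{theorem}\label{thm:BKK}
The map $\rho\colon\Pm\to H^{>0}(X;\R)$ is surjective, and for all $\omega_1,\ldots,\omega_k\in\Pm$ we have
\[
\langle\rho(\omega_1)\cdots\rho(\omega_k),[X]\rangle=\MV(\omega_1,\ldots,\omega_k).
\]
\end{theorem}

\begin{proof}
Surjectivity follows from Proposition~\ref{prop:finite} and Theorem~\ref{thm:model}. Since $\Phi$ is multiplicative, it remains to show that $\int_X\Phi(\omega)=\int_Q\det\omega$ for every $\omega\in\Am^{n+r}$.

Consider the invariant map
\[
h\colon X\to Q,\qquad h(x)=\tfrac12\Bigl(\sum_v\phi_v(x)\,v+\psi(x)\Bigr).
\]
Near $x$ it is a smooth map to a single cell of the handle $\sigma(x)\times\Gamma_{\sigma(x)}$. Near $x$ we also have
\[
\Phi(\omega)=h^*(\det\omega)\wedge\Theta(\xi_n)\wedge\cdots\wedge\Theta(\xi_1)
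\]
if $V_{\sigma(x)}=V$. If $V_{\sigma(x)}\ne V$, both $\Phi(\omega)$ and $h^*(\det\omega)$ vanish near $x$.

The differential of a smooth map from $X$ to a convex polytope is tangent to the smallest face containing the image point. Therefore $\Phi(\omega)$ vanishes at $x$ unless $h(x)$ lies in an open $r$-cell.

Let $\bar h\colon Q\to Q$ be the map induced by $h$. By Lemma~\ref{lem:cover} it sends each closed simplex of $L$ to itself. So it has degree one on each $r$-simplex relative to the boundary. If $e$ is an open $r$-cell contained in the $r$-simplex $\tau$, then $\bar h^{-1}(e)$ lies in the interior of $\tau$, where the action is free. Thus $\bar h\colon\bar h^{-1}(e)\to e$ is a proper smooth map of degree one. By Lemma~\ref{lem:conn} and~\eqref{eq:or},
\[
\int_{h^{-1}(e)}\Phi(\omega)=\int_{\bar h^{-1}(e)}\bar h^*(\det\omega)=\int_e\det\omega .
\]
Summing over $e$ completes the proof.
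\end{proof}

\subsection{The cohomology ring}
Let $\Diff(\Pm)$ be the algebra of differential operators with constant coefficients on the graded space $\Pm$. It is the free graded-commutative algebra on the left derivatives $\partial/\partial t_j$, where $\partial/\partial t_j$ has the degree of $\eta_j$. The next proof is the usual Macaulay duality argument, compare~\cite{PK,KLM,KLM2}.

\begin{theorem}\label{thm:PK}
For every effective smooth torus action on a closed connected oriented manifold $X$, there is an isomorphism of graded rings
\[
H^*(X;\R)\simeq\Diff(\Pm)/\Ann(\Vol).
\]
The same holds with $\Pm$ replaced by any graded subspace whose image under $\rho$ generates $H^*(X;\R)$.
\end{theorem}

\begin{proof}
The assignment $\partial/\partial t_j\mapsto\rho(\eta_j)$ extends to a surjective homomorphism $D\mapsto\bar D$ onto $H^*(X;\R)$. By Theorem~\ref{thm:BKK},
\[
D\,\Vol=\Bigl\langle\bar D\,\exp\Bigl(\sum t_j\rho(\eta_j)\Bigr),[X]\Bigr\rangle .
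\]
The coefficients of this polynomial are nonzero multiples of the pairings of $\bar D$ with the monomials in the classes $\rho(\eta_j)$. These monomials span $H^*(X;\R)$. By Poincar\'e duality, $D\,\Vol=0$ if and only if $\bar D=0$. The argument for a subspace is the same.
\end{proof}

\begin{example}
The Chern cocycle cannot be omitted. For the suspension of the Hopf action on $S^3$ we have $X=S^4$ and $Q=S^3$, and $V_\sigma=\R$ except at two vertices, where $V_\sigma=0$. With $c$ replaced by zero, the cohomology of $\Am$ would be $H^*(S^3)\oplus H^{*-1}(S^3,\text{two points})$. This has extra classes in degrees $2$ and $3$.
\end{example}

\section{Split manifolds and arbitrary coefficients}

In this section $X$ is split: the action is locally standard and the free orbits form a trivial principal bundle. Then $Q$ is a manifold with corners, with facets $Q_1,\ldots,Q_m$ and characteristic vectors $\lambda_1,\ldots,\lambda_m\in N$. By~\cite{Yo,KK}, $X$ is equivariantly homeomorphic to the quotient of $Q\times T$ in which, over each $Q_i$, the circle generated by $\lambda_i$ is collapsed. We take $L$ such that the facets are subcomplexes.

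Call $I\subset\{1,\ldots,m\}$ \emph{admissible} if the vectors $\lambda_i$, $i\in I$, are part of a basis of $N$. In this case put $N_I=N/\langle\lambda_i:i\in I\rangle$, and let $T^I$ be the corresponding quotient torus of $T$. The set $I(\sigma)=\{i:\sigma\subset Q_i\}$ is admissible, and $M_\sigma=M\cap V_\sigma$ is dual to $N_{I(\sigma)}$. The word \emph{natural} will mean compatible with inclusions of admissible sets.

For a commutative ring $\K$, we define virtual polytopes over $\K$ by replacing $\Lambda^pV_\sigma$ with $\Lambda^pM_\sigma\otimes\K$ in Definition~\ref{def:pq}. Their classes form the groups
\[
H^{p,q}(\K)=H^q(L;\Lambda^pM_\bullet\otimes\K),
\]
whose direct sum is a bigraded ring under~\eqref{eq:cup}.

\subsection{The integral cohomology ring}
Let $e_1,\ldots,e_n$ be the basis of $N$ dual to $\xi_1,\ldots,\xi_n$, and write $\lambda_i=\sum_j\lambda_{ij}e_j$. Consider the Koszul complex
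\[
\Km_I=\Lambda N\otimes\Z\langle z_i:i\in I\rangle,\qquad\deg e_j=1,\quad\deg z_i=2,\quad\partial z_i=\lambda_i,
\]
where the second factor is the algebra of divided powers $z_i^k/k!$. As $I$ is admissible, killing the divided powers of positive degree gives a natural quasi-isomorphism $\epsilon\colon\Km_I\to\Lambda N_I$.

Any tensors $\chi_i\in N\otimes N$ define a natural coproduct $\Delta_\chi\colon\Km_I\to\Km_I\otimes\Km_I$. It is the morphism of differential graded algebras with
\[
\Delta_\chi e_j=e_j\otimes1+1\otimes e_j,\qquad\Delta_\chi z_i=z_i\otimes1+1\otimes z_i+\chi_i .
\]
It is defined over $\Z$ because $\chi_i$ is a sum of even elements of square zero.

\begin{theorem}\label{thm:split}
Let $X$ be a split manifold and let $\K$ be a commutative ring.
\begin{itemize}
\item[(i)] The ring $H^*(X;\K)$ is isomorphic to the cohomology ring of $C^*(L;\Hom(\Km_{I(\bullet)},\K))$, where the product on $\Hom(\Km_I,\K)$ is dual to $\Delta_\chi$ with
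\begin{equation}\label{eq:chi}
\chi_i=\sum_{j<k}\lambda_{ij}\lambda_{ik}\,e_j\otimes e_k+\sum_j\binom{\lambda_{ij}}2e_j\otimes e_j .
\end{equation}
\item[(ii)] There are isomorphisms of $\K$-modules $H^k(X;\K)\simeq\bigoplus_{p+q=k}H^{p,q}(\K)$.
\item[(iii)] If $2$ is invertible in $\K$, there is an isomorphism of rings $\rho\colon\bigoplus H^{p,q}(\K)\to H^*(X;\K)$ such that
\[
\langle\rho(a_1)\cdots\rho(a_k),[X]\rangle=\MV(a_1,\ldots,a_k)
\]
for all virtual polytopes $a_1,\ldots,a_k$ over $\K$.
\end{itemize}
\end{theorem}

The coefficients in~\eqref{eq:chi} are those found by Franz~\cite{Fr} for partial quotients of moment-angle complexes.

We need two lemmas. In both, the ground ring is $\Z$ or $\Z[1/2]$. We write $\Nn$ for normalized chains and use the following standard facts~\cite{May}. The Dold--Kan correspondence matches chain homotopies with simplicial homotopies, naturally. The shuffle map $\nabla$ and the Alexander--Whitney map $\mathrm{AW}$ satisfy $\mathrm{AW}\circ\nabla=\mathrm{id}$, and $\nabla\circ\mathrm{AW}$ is naturally homotopic to the identity. For simplicial commutative algebras, $\nabla$ makes the normalized chains a commutative differential graded algebra and is itself multiplicative.

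Let $\Gm_I\subset\Km_I$ be the subcomplex spanned by the $e_j$ and the $z_i$. A natural chain map $s\colon\Gm\to C$ amounts to a choice of $1$-cycles $s(e_j)\in C_\varnothing$ and $2$-chains $s(z_i)\in C_{\{i\}}$ with $\partial s(z_i)=s(\lambda_i)$. Two such maps are naturally homotopic if they agree on the $e_j$ and differ by boundaries on the $z_i$.

\begin{lemma}\label{lem:ext}
Let $R=(R_I)$ be a natural family of torsion-free simplicial commutative algebras. Every natural chain map $s\colon\Gm\to\Nn R$ extends uniquely to a natural morphism of differential graded algebras $\tilde s\colon\Km\to\Nn R$. Naturally homotopic maps have naturally homotopic extensions.
\end{lemma}

\begin{proof}
The algebra $\Nn R_I$ is torsion-free, so its odd elements have square zero. If $z$ has degree $2$, then $z^k$ is a signed sum over the $(2,\ldots,2)$-shuffles. The symmetric group on $k$ letters permutes these shuffles freely and does not change the summands. Hence $z^k$ is divisible by $k!$, and we put $\tilde s(z_i^k/k!)=s(z_i)^k/k!$. Uniqueness and compatibility with $\partial$ follow from the absence of torsion.

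Let $G$ be the family of simplicial modules corresponding to $\Gm$. Let $S$ be its degreewise symmetric algebra, and let $\iota\colon\Gm\to\Nn S$ be the tautological map. The map $s$ corresponds to an algebra map $F_s\colon S\to R$, and $\tilde s=\Nn F_s\circ\tilde\iota$ by uniqueness. A natural homotopy between $s$ and $s'$ gives a natural simplicial homotopy $G\times\Delta[1]\to R$ which is linear in $G$. It extends multiplicatively to a simplicial homotopy between $F_s$ and $F_{s'}$. So $\Nn F_s$ and $\Nn F_{s'}$ are naturally chain homotopic.
\end{proof}

Let $B_I$ be the simplicial group algebra of the nerve of the lattice $N_I$. Then $\Bm_I=\Nn B_I$ is the bar complex, with homology algebra $\Lambda N_I$ and coproduct $\Delta=\mathrm{AW}\circ\Nn(\mathrm{diag})$. In low degrees, $[0]=0$ and
\[
\partial[g|g']=[g']-[g+g']+[g],\qquad\Delta[g|g']=[g|g']\otimes1+[g]\otimes[g']+1\otimes[g|g'].
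\]
For a $2$-chain $b$, let $\chi(b)$ be its image under the linear map $[g|g']\mapsto g\otimes g'$.

\begin{lemma}\label{lem:coprod}
Let $s\colon\Gm\to\Bm$ be a natural chain map such that $s(e_j)$ represents the class $e_j$. Suppose that $\chi_i\in N\otimes N$ projects to $\chi(s(z_i))\in N_{\{i\}}\otimes N_{\{i\}}$ for each $i$. Then $\tilde s$ is a quasi-isomorphism, and $\Delta\circ\tilde s$ is naturally homotopic to $(\tilde s\otimes\tilde s)\circ\Delta_\chi$.
\end{lemma}

\begin{proof}
On homology, $\tilde s$ is an algebra endomorphism of $\Lambda N_I$ which is the identity in degree one. So it is the identity.

The maps $\Nn(\mathrm{diag})\circ\tilde s$ and $\nabla\circ(\tilde s\otimes\tilde s)\circ\Delta_\chi$ are natural morphisms of differential graded algebras $\Km\to\Nn(B\otimes B)$. Their compositions with $\mathrm{AW}$ are the two maps in the statement. These compositions agree on the $e_j$. On $z_i$ they differ by a tensor of $1$-chains whose image in $N_{\{i\}}\otimes N_{\{i\}}$ is zero, that is, by a boundary. So they are naturally homotopic on $\Gm$.

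Composing with $\nabla$, we see that the two algebra morphisms are naturally homotopic on $\Gm$. By Lemma~\ref{lem:ext} they are naturally homotopic on $\Km$. It remains to apply $\mathrm{AW}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The projection $Q\times T\to T$ induces maps $U_\sigma\to T^{I(\sigma)}$ compatible with inclusions. They are homotopy equivalences, as one sees by contracting $\St\,\sigma$ to $b_\sigma$. Affine simplices with lattice vertices give a natural weak equivalence from the nerve of $N_I$ to the singular complex of $T^I$. Together with the Mayer--Vietoris map, this yields quasi-isomorphisms of differential graded algebras
\[
C^*(X;\K)\to C^*(L;C^*(U_\bullet;\K))\leftarrow C^*(L;C^*(T^{I(\bullet)};\K))\to C^*(L;\Hom(\Bm_{I(\bullet)},\K)).
\]
Let $s$ and $\chi$ be as in Lemma~\ref{lem:coprod}, and let $\K$ be an algebra over the ground ring. The complexes $\Km_I$ and $\Bm_I$ are free and bounded below, so $\tilde s$ remains a quasi-isomorphism after applying $\Hom(-,\K)$. It therefore induces a quasi-isomorphism from the last algebra above to $C^*(L;\Hom(\Km_{I(\bullet)},\K))$. As the homotopy in the lemma is natural, this map preserves products up to a chain homotopy. Hence it is a ring isomorphism on cohomology. We now make two choices of $s$.

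(i) Work over $\Z$ and put $s(e_j)=[e_j]$. For $l\ge0$ let $b(e,l)=\sum_{k=0}^{l-1}[ke|e]$, and for $l<0$ let $b(e,l)=-\sum_{k=l}^{-1}[ke|e]$. In both cases $\partial b(e,l)=l[e]-[le]$ and $\chi(b(e,l))=\binom l2e\otimes e$. The chain
\[
b_i=\sum_j\Bigl(b(e_j,\lambda_{ij})+[\lambda_{i1}e_1+\cdots+\lambda_{i,j-1}e_{j-1}\,|\,\lambda_{ij}e_j]\Bigr)\in\Bm_\varnothing
\]
satisfies $\partial b_i=\sum_j\lambda_{ij}[e_j]-[\lambda_i]$, and $\chi(b_i)$ is the tensor~\eqref{eq:chi}. Since $[\lambda_i]$ vanishes in $\Bm_{\{i\}}$, we may take for $s(z_i)$ the image of $b_i$. This proves (i).

(ii) Combine (i) with the natural quasi-isomorphism $\epsilon$.

(iii) Work over $\Z[1/2]$. Let $\gamma$ be the natural automorphism of $\Bm$ induced by $g\mapsto-g$, and replace the map $s$ above by $(s-\gamma s)/2$. The new map still sends $e_j$ to a cycle of class $e_j$. We have $\chi(\gamma b)=\chi(b)$ for every $2$-chain $b$, so Lemma~\ref{lem:coprod} now applies with all $\chi_i=0$. For the coproduct $\Delta_0$, the map $\epsilon\colon\Km_I\to\Lambda N_I$ is a morphism of coalgebras. This gives the ring isomorphism $\rho$.

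It remains to check that $\langle\rho(a),[X]\rangle=\sum\s(\sigma)\det a(\sigma)$ for $a$ of type $(n,r)$. By linearity we may assume that $a$ is supported on one $r$-simplex $\sigma$. For any diagram, the cochains supported on $\sigma$ form a subcomplex, and all the maps of diagrams used above respect these subcomplexes. They also induce the identity on $H^*(T)=\Lambda M\otimes\K$. Hence $\rho(a)$ is the image of the class $a$ in
\[
H^r(\sigma,\partial\sigma)\otimes H^n(T)=H^{n+r}(X,X\setminus U_\sigma).
\]
By the orientation convention~\eqref{eq:or}, its value on $[X]$ is $\s(\sigma)\det a(\sigma)$.
\end{proof}

\subsection{Volume description over a field}
Let $\K$ be a field, and let $\Pm_\K$ be the space spanned by the virtual polytopes over $\K$ of positive degree. In positive characteristic $\Vol$ is understood as a polynomial in divided powers. That is, $\MV$ is viewed as a linear functional on the free graded-commutative algebra $\Diff(\Pm_\K)$, and $\Ann(\Vol)$ is the largest ideal in its kernel.

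\begin{corollary}\label{cor:split}
The isomorphism $H^*(X;\K)\simeq\Diff(\Pm_\K)/\Ann(\Vol)$ holds for all split manifolds $X$ if and only if $\operatorname{char}\K\ne2$.
\end{corollary}

\begin{proof}
If $\operatorname{char}\K\ne2$, the claim follows from Theorem~\ref{thm:split}(iii) and Poincar\'e duality, as in Theorem~\ref{thm:PK}.

For $\operatorname{char}\K=2$ we use the example of~\cite{Fr}. Take $n=2$, $Q=[0,1]$, $\lambda_1=e_1$ and $\lambda_2=e_1+2e_2$, so that $X=\R P^3$. Then $H^{0,1}(\K)=0$, and $H^{1,0}(\K)$ is spanned by $\xi_2$, whose square is zero. So $\MV(a,a,a)=0$ for every $a$ of degree one, whereas the generator of $H^1(\R P^3;\K)$ has nonzero cube.
\end{proof}

The next proposition shows that the new types of virtual polytopes are needed as soon as one face of $Q$ is not acyclic. We count $Q$ itself as a face.

\begin{proposition}\label{prop:width}
Let $X$ be a split manifold of dimension $2n$, and let $\K$ be a field with $\operatorname{char}\K\ne2$. Let $\ell$ be the largest integer such that $H_\ell(F;\K)\ne0$ for some face $F$ of $Q$. Then
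\[
\max\{|p-q|:H^{p,q}(\K)\ne0\}=\ell .
\]
\end{proposition}

\begin{proof}
Fix $p$ and filter $Q$ by the dimension of faces. In the resulting spectral sequence, a face $F$ of dimension $k$ contributes
\[
H^q(F,\partial F;\K)\otimes\Lambda^p\Z^k\simeq H_{k-q}(F;\K)\otimes\Lambda^p\Z^k
\]
to $H^{p,q}(\K)$. The differentials increase $k$ and raise $q$ by one. A nonzero contribution requires $p\le k\le q+\ell$, so $p-q\le\ell$.

Choose $F$ of the largest dimension $k$ among the faces with $H_\ell(F;\K)\ne0$, and take $(p,q)=(k,k-\ell)$. No differential hits the contribution of $F$, because $\Lambda^k\Z^{k'}=0$ for $k'<k$. The differentials leaving it land in homology of degree at least $\ell$ of faces of larger dimension, and this homology vanishes. Thus $H^{k,k-\ell}(\K)\ne0$.

Finally, by Theorem~\ref{thm:split}(iii) and Poincar\'e duality, $H^{p,q}(\K)$ is dual to $H^{n-p,n-q}(\K)$. So the set of values of $p-q$ is symmetric.
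\end{proof}

\begin{remark}
A generalized quasitoric manifold is split. Its cohomology is generated in degree two~\cite{MP}, and $H^2=H^{1,1}$ by Proposition~\ref{prop:width}. Since $Q$ is contractible, every virtual polytope of type $(1,1)$ has the form $\delta f$ of Example~\ref{ex:ord}. Its class depends only on the support numbers $h_i$.

This class is $\pm\sum h_i[D_i]$, where $D_i=\pi^{-1}Q_i$. Indeed, if $h$ is the $i$-th basis vector and $L$ is fine enough, we can take $f$ to vanish at the vertices outside $Q_i$. The class then comes from $H^2(X,X\setminus D_i)$, and its value on a normal disc is $\pm h_i$. Thus, in this case, Theorem~\ref{thm:split}(iii) and Corollary~\ref{cor:split} give back the BKK Theorem and the description of the cohomology ring in~\cite{KLM}.
\end{remark}

\begin{remark}
An orientable toric origami manifold is locally standard, and its orbit space is homotopy equivalent to a graph~\cite{HP,AMPZ}. It is therefore split. So Theorem~\ref{thm:split}(i) gives its integral cohomology ring, without the acyclicity assumptions of~\cite{HP,AMPZ}.
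\end{remark}

\begin{thebibliography}{99}

\bibitem{Ay} A.~Ayzenberg, \emph{Homology cycles in manifolds with locally standard torus actions}, arXiv:1502.01130.

\bibitem{AM} A.~Ayzenberg, M.~Masuda, \emph{Volume polynomials and duality algebras of multi-fans}, arXiv:1509.03008.

\bibitem{AMPZ} A.~Ayzenberg, M.~Masuda, S.~Park, H.~Zeng, \emph{Cohomology of toric origami manifolds with acyclic proper faces}, J. Symplectic Geom. 15 (2017).

\bibitem{DI} P.~Deligne, L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).

\bibitem{Du} J.~L.~Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976).

\bibitem{Fr} M.~Franz, \emph{The cohomology rings of smooth toric varieties and quotients of moment-angle complexes}, arXiv:1907.04791.

\bibitem{HS} A.~Haefliger, \'E.~Salem, \emph{Actions of tori on orbifolds}, Ann. Global Anal. Geom. 9 (1991).

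\bibitem{HM} A.~Hattori, M.~Masuda, \emph{Theory of multi-fans}, Osaka J. Math. 40 (2003).

\bibitem{HP} T.~Holm, A.~R.~Pires, \emph{The topology of toric origami manifolds}, Math. Res. Lett. 20 (2013).

\bibitem{Il} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983).

\bibitem{IKMZ} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, I.~Zharkov, \emph{Tropical homology}, Math. Ann. 374 (2019).

\bibitem{KK} Y.~Karshon, S.~Kuroki, \emph{Classification of locally standard torus actions}, preprint (2025).

\bibitem{KLM} A.~Khovanskii, I.~Limonchenko, L.~Monin, \emph{Generalized virtual polytopes and quasitoric manifolds}, arXiv:2204.00114.

\bibitem{KLM2} A.~Khovanskii, I.~Limonchenko, L.~Monin, \emph{Cohomology rings of quasitoric bundles}, arXiv:2112.14970.

\bibitem{MP} M.~Masuda, T.~Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. 43 (2006).

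\bibitem{May} J.~P.~May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{MS} L.~Monin, E.~Smirnov, \emph{Polyhedral models for K-theory of toric and flag varieties}, arXiv:2606.07142.

\bibitem{PK} A.~Pukhlikov, A.~Khovanskii, \emph{A Riemann--Roch theorem for integrals and sums of quasipolynomials over virtual polytopes}, Algebra i Analiz 4 (1992).

\bibitem{RS} A.~Roig, M.~Saralegi-Aranguren, \emph{Minimal models for non-free circle actions}, arXiv:math/0004141.

\bibitem{SS} S.~Sarkar, D.~Stanley, \emph{Cohomology rings of a class of torus manifolds}, arXiv:1807.03830.

\bibitem{So} G.~Solomadin, \emph{Rational cohomology of toric diagrams}, arXiv:2401.14146.

\bibitem{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem{To} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma 2 (2014).

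\bibitem{Wei} Y.~Wei, \emph{Equivariant cohomology rings and their $H^*(BT^n;\Z)$-module structures of locally standard $T^n$-manifolds}, arXiv:2611.38778.

\bibitem{XZ} Y.~Xiong, H.~Zeng, \emph{Equivariant cohomology ring of open torus manifolds with locally standard actions}, arXiv:2305.03964.

\bibitem{Yo} T.~Yoshida, \emph{Local torus actions modeled on the standard representation}, arXiv:0710.2166.

\bibitem{Yu} L.~Yu, \emph{A generalization of moment-angle manifolds with non-contractible orbit spaces}, arXiv:2011.10366.

\end{thebibliography}

\end{document}
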